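# Universally Optimal Distributed Algorithms under Local Broadcast

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the round complexity of minimum spanning tree on *every* network $G$ in the broadcast CONGEST model, where a node must send the same $O(\log n)$-bit message to all of its neighbors. Previously, such a characterization was known only when a node may send different messages on different edges [HWZ21]. The answer is the *vertex shortcut quality* $Q(G)$, which can exceed its edge analogue by a factor $\tilde\Omega(\sqrt n)$.

We prove that every algorithm needs $\tilde\Omega(Q(G))$ rounds, even one designed for $G$. We match this with $\tilde O(Q(G))$ rounds when the topology is known, and with $Q(G)\cdot 2^{O(\sqrt{\log n})}$ rounds when it is not. The same bounds hold for connected components and part-wise aggregation, and up to an $n^{o(1)}$ factor for approximate shortest paths.

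The earlier characterization rests on oblivious routing and on the hardness of verifying connectivity. Both fail under local broadcast. We replace them by adaptive routing into a length-constrained vertex expander hierarchy and by a direct counting argument.

## 1 Introduction

A minimum spanning tree (MST) of an $n$-node network of diameter $D$ can be computed in $\tilde O(D+\sqrt n)$ rounds with small messages [KP98]. This is tight on some networks [PR00, DHK+12], but far from tight on many others. Garay, Kutten, and Peleg [GKP98] asked for the graph parameter that governs the complexity on each individual network, and for a *universally optimal* algorithm, one that matches this parameter on all networks.

We first review what is known in the two standard models.

**Universal Optimality in CONGEST.** In CONGEST, every edge carries its own message in each round. Ghaffari and Haeupler [GH16] introduced low-congestion shortcuts for this model. Haeupler, Wajc, and Zuzic [HWZ21] proved that the *shortcut quality* $\mathrm{SQ}(G)$ is a lower bound on every network, up to polylogarithmic factors. They also matched it when the nodes know the topology and only the input is new. For unknown topologies, [HRG22] achieved $\mathrm{poly}(\mathrm{SQ}(G))\cdot n^{o(1)}$ rounds. The theory extends to shortest paths [ZGY+22] and minimum cut [GZ22]. Very recently, a universally optimal algorithm was found for disseminating many packets [EGP26].

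**The Broadcast Model.** In *broadcast CONGEST*, also called V-CONGEST, a node sends one message per round and all its neighbors hear it. Congestion now occurs at vertices, as it does for wireless transmitters. The bound $\tilde O(D+\sqrt n)$ survives for MST and approximate shortest paths [CGK14, DHN18, BKKL17]. One can also simulate CONGEST at a slowdown equal to the maximum degree. To our knowledge, these are the only general upper bounds, and both can be off by a factor $\tilde\Omega(\sqrt n)$, as can the lower bound $\mathrm{SQ}(G)$. Examples appear in Section 1.2.

### 1.1 Our Results

This leaves both parts of the question of [GKP98] open for the broadcast model:

> *Which graph parameter determines the complexity of MST under local broadcast, and can one algorithm match it on every network?*

We answer the first part up to polylogarithmic factors. We answer the second up to polylogarithmic factors for known topologies, and up to a subpolynomial factor for unknown ones. The parameter is the vertex version of the pairwise shortcut quality of [HWZ21].

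**Definition 1.1 (Vertex Shortcut Quality).** Pairs $(s_1,t_1),\dots,(s_k,t_k)$ of distinct vertices are *connectable* if there are pairwise vertex-disjoint $s_j$–$t_j$ paths. A *$q$-shortcut* for them is a family of $s_j$–$t_j$ paths, one per pair, such that

- (Dilation) every path has at most $q$ vertices, and
- (Congestion) every vertex lies on at most $q$ paths.

$Q=Q(G)$ is the least $q$ such that every connectable set of pairs has a $q$-shortcut.

We have $D+1\le Q\le \min\{n,\,D+\sqrt n+1\}$. For the last bound, replace each of the disjoint paths that has more than $\sqrt n$ vertices by a shortest path.

**A Universal Lower Bound.** On every network, MST, connected components, and $\mathrm{poly}(n)$-approximate single-source shortest paths (SSSP) require $\Omega(Q/\log^3 n)$ rounds (Theorem 3.1). This holds for randomized algorithms that know $G$.

**Universally Optimal Algorithms.** MST, connected components, and part-wise aggregation can be solved in $\tilde O(Q)$ rounds if the topology is known, and in $Q\cdot2^{O(\sqrt{\log n})}$ rounds otherwise (Corollary 7.2). More generally, we simulate any Minor-Aggregation algorithm at this cost per round. Hence exact minimum cut has the same upper bounds, and $(1+\epsilon)$-approximate SSSP takes $Q\cdot\epsilon^{-2}n^{o(1)}$ rounds.

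We do not prove a matching lower bound for minimum cut. The factor $2^{O(\sqrt{\log n})}$ comes only from routing on expanders [GL18], and we leave open whether it can be made polylogarithmic.

### 1.2 Our Techniques

All our algorithms reduce to one primitive, *pairwise exchange*: the two ends of each pair in a connectable set swap a message. A $Q$-shortcut for the pairs exists by definition. The difficulty is to find one when no node knows the other pairs.

**Previous Approach: Oblivious Routing and Verification.** In [HWZ21], each pair draws its path from a hop-constrained oblivious routing [GHZ21], independently of the other pairs. The lower bound there embeds set disjointness into the problem of verifying that a subgraph is connected.

**The Obstacles from Local Broadcast.** Oblivious routing fails for vertex congestion [HKRL07], and it fails even on connectable pairs. Take $p$ hubs. For every two hubs $i,j$, add vertices $s_{ij},t_{ij}$ adjacent to both, so $n=p^2$. Then $Q\le5$, because a path with first hub $i$ and last hub $j$ can jump between them through $s_{ij}$. For each $i$, the pairs $\{(s_{ij},t_{ij})\}_{j\neq i}$ are connectable. Yet under any oblivious routing, some hub $i$ carries half of these pairs in expectation.

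Verification fails as a source of hardness. Consider the *fan*, a path plus an apex adjacent to all its vertices. It is planar with diameter 2, so $\mathrm{SQ}=\tilde O(1)$ [GH16]. Cutting the path into $\sqrt n$ segments shows that $Q=\Theta(\sqrt n)$. However, the apex learns any subgraph in one round, and announces whether it is connected in the next.

**Our Lower Bound: Counting along Ears.** We use that the output of MST is spread over many nodes. If $Q$ is large, duality gives a small *moving cut* that keeps the two ends of $k$ disjoint paths far apart. We trim half of these paths into *ears* of one connected set. An edge weight at one end of an ear then decides an MST edge at the other end. So $\Omega(k)$ bits must cross the moving cut, and too few can.

**Our Algorithm: Routing into a Hierarchy.** *Single-commodity* routing can be done adaptively in $\tilde O(Q)$ rounds, by adapting a method of [EGP26]. It delivers tokens to a set of sinks, but gives no control over which token reaches which sink.

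For a known topology, a length-constrained vertex expander hierarchy [HLSW25] makes such control unnecessary. Each level has a node-weighting and a metric. Every short path has a level at which it both carries much weight and is short. Both ends of its pair can therefore send tokens to that level's weighted vertices. Wherever the two tokens land, they are still close in the level's metric, and tokens that are close can meet along precomputed routes.

For an unknown topology, we grow a virtual graph on the terminals. Pairs inside one expander cluster of this graph can communicate. If most pairs are split between clusters, single-commodity routing finds a large matching across clusters. An entropy argument shows that this happens only $O(\log^2 n)$ times.

## 2 Preliminaries

For $f:V\to\mathbb R_{\ge0}$ and a path $P$, we write $|f|=\sum_v f(v)$ and $f(P)=\sum_{v\in P}f(v)$. The number of vertices of $P$ is $|P|$. The notation $\tilde O,\tilde\Omega$ hides polylogarithmic factors, and "w.h.p." means with probability $1-n^{-c}$ for any desired constant $c$.

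### 2.1 Model and Problems

The network $G=(V,E)$ is simple, undirected, and connected. Nodes have distinct $O(\log n)$-bit IDs and know $n$. In each round, every node broadcasts $B=\Theta(\log n)$ bits and receives the message of each neighbor. Local computation is unrestricted. The topology is *known* if every node also knows $G$ and all IDs. In $O(D)$ rounds the nodes can build a BFS tree, which we use for global counting and synchronization.

Our algorithms use public randomness. This is without loss of generality by Newman's argument [New91]. There are $2^{\mathrm{poly}(n)}$ inputs on $n$ nodes, so some fixed list of $\mathrm{poly}(n)$ random strings preserves the success probability on all of them up to $1/\mathrm{poly}(n)$. The root floods a random index into this list.

**Problems.** Each node knows the input on its incident edges. Weights are positive integers bounded by a sufficiently large polynomial.

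- *MST:* every node outputs its incident edges in one MST and, as in [HWZ21], the total weight.
- *Part-wise aggregation:* given a subgraph $H$ and an $O(\log n)$-bit value per node, every node outputs an aggregate, such as the sum or minimum, over its component of $H$. Computing the minimum ID is *connected components*.
- *$\alpha$-approximate SSSP:* every node outputs a number between its distance from the source and $\alpha$ times that distance.
- *Pairwise exchange:* given connectable pairs, each terminal knows its partner's ID and must learn its partner's $O(\log n)$-bit message. The disjoint paths are not given.

### 2.2 Standard Tools

A *token* is an $O(\log n)$-bit packet. It walks until it *lands* at a vertex or is discarded. A vertex *handles* a token each time it forwards it or the token lands there.

**Lemma 2.1 (Random Delays [LMR94]).** *Let at most $n$ tokens take independent random walks of at most $h$ steps, with $C,h\le\mathrm{poly}(n)$. Suppose every vertex handles tokens at most $C$ times in expectation. Then w.h.p. the walks can be executed in $O((C+h)\log n)$ rounds. The walks of the landed tokens can be replayed in either direction within the same time.*

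*Proof.* Start each token at a uniformly random time in $\{1,\dots,\lceil C\rceil\}$ and move it one step per time unit. The number of tokens handled by a given vertex at a given time is a sum of independent indicators with mean at most 1. So it is $O(\log n)$ w.h.p., and $O(\log n)$ rounds per time unit suffice in either direction. ∎

**Theorem 2.2 (Padded Partitions [Bar96]).** *For every $n$-point metric and $\Delta>0$, there is a random partition into parts of diameter at most $\Delta$ such that each ball of radius $\Delta/O(\log n)$ lies in a single part with probability at least $3/4$.*

The next two results are for CONGEST. We run them only on virtual graphs.

**Theorem 2.3 (Expander Decomposition [CS20]).** *For $0<\epsilon<1$, one can w.h.p. remove at most an $\epsilon$ fraction of the edges of a graph on at most $n$ nodes so that every remaining nontrivial component has conductance $1/\mathrm{poly}(\epsilon^{-1},\log n)$. This takes $\mathrm{poly}(\epsilon^{-1},\log n)$ rounds.*

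**Theorem 2.4 (Expander Routing [GKS17, GL18]).** *In an $n$-node graph of conductance $\phi$, let every node be the source and destination of $\tilde O(1)$ messages, each labeled with its destination's ID. All messages can be delivered w.h.p. in $\mathrm{poly}(1/\phi)\cdot2^{O(\sqrt{\log n})}$ rounds.*

## 3 The Universal Lower Bound

The main result of this section is the following.

**Theorem 3.1.** *Suppose an $R$-round algorithm that knows $G$ solves MST, connected components, or $\alpha$-approximate SSSP with $\alpha\le\mathrm{poly}(n)$. Suppose it succeeds with probability at least $2/3$ on every input on $G$. Then $Q=O((R+1)\log^3n)$.*

We obtain a moving cut in Section 3.1, build the ears in Section 3.2, and count in Section 3.3.

### 3.1 Moving Cuts on Vertices

The first step is a vertex version of the duality argument of [HWZ20].

**Lemma 3.2.** *For every $\gamma\ge1$, there are disjoint sets $S,T$ joined by $k\ge1$ vertex-disjoint paths, and a function $\ell:V\to\mathbb Z_{\ge0}$ with $|\ell|\le k/\gamma$, such that every $S$–$T$ path $P$ satisfies*
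$$|P|+\ell(P)\ge\beta,\qquad\text{where }\beta=\Omega\big(Q/(\gamma\log^2n)\big).$$

*Proof.* Let $h=Q/(c\log n)$ for a large constant $c$. If $h<\log n$, take a single edge and $\ell=0$. So assume $h\ge\log n$.

For a connectable set of $k_0$ pairs, consider the linear program that maximizes the total weight of $s_j$–$t_j$ paths with at most $h$ vertices. Each pair may receive weight at most 1, and each vertex may carry weight at most $h$.

We claim that some connectable set has optimum below $k_0/2$. Suppose not, and let each pair of a connectable set independently sample at most one path according to the optimal weights. With positive probability, a quarter of the pairs are served and every vertex carries $O(h)$ paths. Repeating on the unserved pairs gives an $O(h\log n)$-shortcut for every connectable set. For large $c$, this contradicts the definition of $Q$.

Fix such a set. By duality there are $a_j,y(v)\ge0$ with $\sum_ja_j+h|y|<k_0/2$ such that $a_j+y(P)\ge1$ for all $s_j$–$t_j$ paths with $|P|\le h$. At least $k_0/3$ pairs have $a_j\le3/4$. Give each vertex length $1+hy(v)$, and let the distance between distinct vertices be the least total length of a path between them. This is a metric in which these pairs have distance at least $h/4$.

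Apply Theorem 2.2 with $\Delta=h/5$, and color the parts red or blue at random. Keep one of these pairs if the ball of radius $\Delta/O(\log n)$ around $s_j$ lies in a red part and $t_j$ lies in a blue part. This has probability at least $3/16$, so some outcome keeps $k\ge k_0/16$ pairs. Their ends form sets $S,T$ at distance $\Omega(h/\log n)$.

Finally, let $\ell(v)=\lfloor hy(v)/(8\gamma)\rfloor$. Then $|\ell|\le k_0/(16\gamma)\le k/\gamma$, and $1+\ell(v)\ge(1+hy(v))/(16\gamma)$. ∎

Let $d(v)$ be the minimum of $\sum_{u\in P\setminus\{v\}}(1+\ell(u))$ over all paths $P$ from $S$ to $v$. For every edge $uv$,
$$d(v)\le d(u)+1+\ell(u).\tag{1}$$

### 3.2 From Disjoint Paths to Ears

An *ear* of a set $U$ is a path with at least three edges whose ends lie in $U$ and whose inner vertices do not. Ears take the place of the disjointness gadgets of [HWZ21].

**Lemma 3.3.** *If $\gamma\ge6$ and $\beta\ge2D+4$, there is a connected set $U$ with $m\ge k/2$ vertex-disjoint ears. On each ear, both ends of the first edge have $d\le D+1$, and both ends of the last edge have $d\ge\beta-D-2$.*

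*Proof.* Let $Z=\{v:\ell(v)>0\}$, so $|Z|\le k/6$. Since $\beta>D+1$, the set $Z$ is nonempty. Join every vertex of $S\cup T$ to $Z$ by a path with the fewest edges. Let $U$ initially consist of $Z$ and these paths. Then $G[U]$ has at most $|Z|$ components.

Each joining path has at most $D$ edges and meets $Z$ only at its last vertex. By (1), every vertex of $U\setminus Z$ is therefore either *low*, meaning $d\le D$, or *high*, meaning $d\ge\beta-D-1\ge D+3$.

At least $k-|Z|$ of the disjoint $S$–$T$ paths avoid $Z$. Each of them starts low and ends high. So it has a subpath from a low vertex of $U$ to a high vertex of $U$ with no inner vertex in $U$. Along this subpath, $d$ changes by at most 1 per edge. Hence it is an ear with the stated bounds.

It remains to make $U$ connected. The *territory* of a component of $G[U]$ is the component together with the inner vertices of the ears that start in it. While there are two territories, take a shortest path between different territories. Its inner vertices belong to no territory. Add this path to $U$. If an end of the path is an inner vertex of an ear, add that ear to $U$ as well and discard it.

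Each such step reduces the number of components and discards at most two ears. So at least $k-3|Z|\ge k/2$ ears remain. ∎

### 3.3 Counting: Proof of Theorem 3.1

**The Diameter.** First, $D=O(R+1)$. For each problem we give two inputs that differ only at distance at least $D/2-1$ from a node whose output must differ.

- For MST, give one edge at an end of a diameter path weight 1 or 2, and all other edges weight 3.
- For SSSP, put the source at an end of a diameter path. Give all its edges weight 1, or all weight $\Lambda=\lceil\alpha n\rceil$. All other edges have weight 1.
- For components, let $H$ be a shortest path from the minimum ID to a farthest node, with or without its first edge.

**The Inputs.** Apply Lemma 3.2 with $\gamma=8B$. It suffices to show $\beta<R+2D+4$, so suppose otherwise and apply Lemma 3.3.

Let $e_j$ and $e'_j$ be the first and last edges of ear $j$. Let $H_0$ consist of a spanning tree of $G[U]$ and all ear edges other than the $e_j$ and $e_j'$. We encode a string $x\in\{0,1\}^m$ as follows.

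- *MST.* Edges of $H_0$ have weight 1, $e_j$ has weight $1+2x_j$, $e'_j$ has weight 2, and all other edges have weight 4. If $x_j=0$, then $e'_j$ is the unique heaviest edge on a cycle. If $x_j=1$, it is the unique lightest edge leaving the interior of ear $j$. So $e'_j$ is in the MST exactly when $x_j=1$.
- *Components.* Let $H=H_0\cup\{e_j:x_j=0\}$. The two ends of $e'_j$ get the same label exactly when $x_j=0$.
- *SSSP.* Put the source in $U$. Edges of this $H$ have weight 1, and all others have weight $\Lambda$. The inner end of $e'_j$ outputs less than $\Lambda$ exactly when $x_j=0$.

In each case, only nodes with $d\le D+1$ have inputs that depend on $x$. Correct outputs at the nodes with $d\ge\beta-D-2>D+1+R$ determine $x$.

**The Transcript.** Fix all random bits, and let $V_r=\{v:d(v)>D+1+r\}$. The *transcript* consists of the round-$r$ message of $u$ for all $u$ and $r\le R$ with
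$$d(u)\le D+r<d(u)+\ell(u).$$
Each $u$ contributes at most $\ell(u)$ messages. So the transcript has at most $B|\ell|\le k/8\le m/4$ bits.

We claim that the transcript determines the states of $V_r$ after round $r$. For $r=0$, these states do not depend on $x$. For the inductive step, let $u$ be a neighbor of $v\in V_r$. If $u\in V_{r-1}$, its round-$r$ message is determined by induction. Otherwise $d(u)\le D+r$, and (1) gives $d(u)+\ell(u)\ge d(v)-1>D+r$. So the message is in the transcript.

Thus the outputs on $V_R$ take at most $2^{m/4}$ values, and they are correct for at most $2^{m/4}$ strings. For a uniformly random $x$, the success probability is at most $2^{-3m/4}<2/3$, a contradiction. ∎

## 4 Single-Commodity Token Routing

This section gives the routing subroutine used by both algorithms. We follow Emdin, Guerraoui, and Paramonov [EGP26], who minimize a penalized flow objective with Sherman's regularizer [She17] and round the result by random walks. They work in CONGEST with edge capacities. We need local broadcast, vertex and sink capacities, and edge lengths, so we include a full proof.

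An instance consists of:

- an integer $q$ with $D/2\le q\le2n$;
- a source set $S$ and sink capacities $b:V\to\{0,\dots,q\}$;
- integer edge lengths $1\le\rho(e)\le\mathrm{poly}(n)$.

All nodes know $q$, and the remaining data are known locally. A *feasible flow* assigns weights to paths that start in $S$ and have $\rho$-length at most $3q$. Single-vertex paths are allowed. At each vertex $v$, the total weight starting there is at most 1, the weight ending there is at most $b(v)$, and the weight containing $v$ is at most $q$.

**Theorem 4.1 (Token Routing).** *In $O(q\log^2n)$ rounds, without knowledge of the topology, every source can send one token so that w.h.p.:*

1. *every landed token has traveled $\rho$-length at most $6q$;*
2. *$O(b(v)\log n)$ tokens land at each vertex $v$;*
3. *the walks of the landed tokens can be replayed in either direction in $O(q\log n)$ rounds;*
4. *if a feasible flow of value $m\ge1$ exists, at least $m/8$ tokens land.*

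Replace every edge by two opposite arcs. For $x\in[0,q]^{\mathrm{arcs}}$, let $\mathrm{in}(v)$ and $\mathrm{out}(v)$ be the sums of $x$ over the arcs entering and leaving $v$. With $z_+=\max\{z,0\}$, define
$$F(x)=\sum_v\big(\mathbf 1_S(v)+\mathrm{in}(v)-\mathrm{out}(v)-b(v)\big)_++\sum_v\big(\mathrm{out}(v)-q\big)_++\frac1{6q}\sum_a\rho(a)x_a .$$
The next lemma is proved in Appendix A.

**Lemma 4.2.** *In $O(q\log^2n)$ rounds, the nodes can compute $x\in(0,q]^{\mathrm{arcs}}$, with each $x_a$ known to both ends of $a$, such that every $x^*\in[0,q]^{\mathrm{arcs}}$ satisfies*
$$F(x)\le F(x^*)+\frac{\|x^*\|_1}{24q}+\frac18.$$

*Proof of Theorem 4.1.* Compute $x$ by Lemma 4.2. The arc values $x^*$ of a feasible flow of value $m$ satisfy $F(x^*)\le(|S|-m)+m/2$ and $\|x^*\|_1\le3qm$. So $F(x)\le|S|-m/4$ whenever such a flow exists with $m\ge1$.

Let $g(v)=\max\{\mathbf 1_S(v)+\mathrm{in}(v),\ \mathrm{out}(v)+b(v)\}$. For an arc $a$ leaving $v$, let $\tilde x_a=x_a\min\{1,q/\mathrm{out}(v)\}$. A token at $v$ takes arc $a$ with probability $\tilde x_a/g(v)$, lands with probability $b(v)/g(v)$, and is otherwise discarded. Tokens move independently.

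The expected total number of visits to $v$ is at most $g(v)$. Indeed, if this holds for the first $j$ steps, then the first $j+1$ steps make at most $\mathbf 1_S(v)+\sum_{a\text{ into }v}\tilde x_a\le g(v)$ visits. Consequently, in expectation, arc $a$ is taken at most $x_a$ times, $v$ forwards at most $q$ tokens, and at most $b(v)$ tokens land at $v$. The expected number discarded at $v$ is at most
$$g(v)-b(v)-\min\{\mathrm{out}(v),q\}=\big(\mathbf 1_S(v)+\mathrm{in}(v)-\mathrm{out}(v)-b(v)\big)_++(\mathrm{out}(v)-q)_+ .$$

We also discard a token whose next step would take its length above $6q$. By Markov's inequality, this loses at most $\frac1{6q}\sum_a\rho(a)x_a$ tokens in expectation. Hence at least $|S|-F(x)\ge m/4$ tokens land in expectation.

Item 1 holds by construction, item 2 by a Chernoff bound, and item 3 by Lemma 2.1. The number of landed tokens is a sum of independent indicators with mean at least $1/4$. By the Paley–Zygmund inequality, it reaches half its mean with probability at least $1/20$. For item 4, repeat the walks $O(\log n)$ times and keep the run in which most tokens land. ∎

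## 5 Pairwise Exchange on Known Topologies

Throughout this section $q=Q$, which the nodes can compute.

**Theorem 5.1.** *If the topology is known, pairwise exchange takes $O(Q\log^6n)$ rounds w.h.p.*

### 5.1 The Hierarchy

For $\ell:V\to\mathbb R_{\ge0}$, give edge $uv$ length $1+\ell(u)+\ell(v)$, and let $\mathrm{dist}_\ell$ be the resulting metric.

The following lemma is a form of the length-constrained vertex expander decomposition of Haeupler, Long, Saranurak, and Wang [HLSW25], with the routing made explicit. Its potential function is a variant of the exponential-weight potential of [HRG22, HLSW25]. Minimizing it directly yields the cut and the routing at once.

**Lemma 5.2.** *Let $A:V\to\{0,\dots,q\}$ be nonzero. There are a function $\ell:V\to\mathbb Z_{\ge0}$ with $|\ell|\le|A|/2$, distributions $\mu_v$ on $V$, and distributions $\mathcal P_{a,w}$ on $a$–$w$ paths with the following properties. Let $P_a$ be obtained by drawing $w\sim\mu_a$ and then a path from $\mathcal P_{a,w}$.*

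1. *(Smoothness) $\mu_u(w)\le e^{6\,\mathrm{dist}_\ell(u,v)/q}\,\mu_v(w)$ for all $u,v,w$.*
2. *(Congestion) $\sum_aA(a)\Pr[v\in P_a]=O(q\log n)$ for all $v$.*
3. *(Dilation) If $A(a)>0$, then $P_a$ has more than $cq\ln n$ edges with probability at most $n^{2-c}$.*

*Proof.* For $\lambda\in\mathbb R^V_{\ge0}$, define
$$Z_v(\lambda)=\sum_wA(w)e^{-\mathrm{dist}_\lambda(v,w)/q},\qquad\Phi(\lambda)=\sum_aA(a)\ln Z_a(\lambda)+4|\lambda|\ln n .$$
If $A(a)>0$, then $1\le Z_a\le|A|\le n^2$. So $\Phi(\lambda)\ge4|\lambda|\ln n$ and $\Phi(0)\le2|A|\ln n$. Since $\Phi$ is continuous, it has a minimizer $\lambda$, and $|\lambda|\le|A|/2$. Set
$$\ell=\lfloor\lambda\rfloor,\qquad\mu_v(w)=A(w)e^{-\mathrm{dist}_\lambda(v,w)/q}/Z_v(\lambda).$$
The triangle inequality gives $\mu_u(w)\le e^{2\,\mathrm{dist}_\lambda(u,v)/q}\mu_v(w)$. Item 1 follows because $\mathrm{dist}_\lambda\le3\,\mathrm{dist}_\ell$.

Let $\deg_P(v)$ be the number of edges of $P$ at $v$. We claim there are distributions $\mathcal P_{a,w}$ on $\mathrm{dist}_\lambda$-shortest paths such that
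$$\sum_aA(a)\,\mathbb E[\deg_{P_a}(v)]\le4q\ln n\quad\text{for all }v.$$
If not, linear programming duality gives $\xi\in\mathbb R^V_{\ge0}$ with
$$\sum_{a,w}A(a)\mu_a(w)\min_P\sum_v\xi(v)\deg_P(v)>4q|\xi|\ln n,$$
where $P$ ranges over the shortest $a$–$w$ paths. The inner minimum is the right derivative of $\mathrm{dist}_\lambda(a,w)$ in direction $\xi$. So the right derivative of $\Phi$ in direction $\xi$ is negative, contradicting minimality.

Item 2 follows, since single-vertex paths add at most $A(v)\le q$. For item 3, a shortest $a$–$w$ path has at most $\mathrm{dist}_\lambda(a,w)$ edges. The vertices farther than $cq\ln n$ from $a$ have $\mu_a$-mass at most $|A|n^{-c}$. ∎

As in [HLSW25], the cut of one level supplies the node-weighting of the next. Let $A_0\equiv q$. While $A_i\ne0$, apply Lemma 5.2 to $A_i$ to obtain $\ell_i,\mu^i,\mathcal P^i$, and set $A_{i+1}=\min\{\ell_i,q\}$. The sizes halve, so $A_L=0$ for some $L=O(\log n)$. The hierarchy depends only on $G$, so all nodes know it. We write $\rho_i(uv)=1+\ell_i(u)+\ell_i(v)$.

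**Claim 5.3.** *Every path $P$ with $|P|\le q$ has a level $i<L$ at which $A_i(P)\ge q$ and $P$ has $\rho_i$-length at most $3q$.*

*Proof.* Take the largest $i$ with $A_i(P)\ge q$. It exists because $A_0\equiv q$. Then $A_{i+1}(P)<q$, so no value on $P$ was truncated and $\ell_i(P)<q$. The $\rho_i$-length of $P$ is at most $|P|+2\ell_i(P)\le3q$. ∎

### 5.2 The Algorithm

In each pair, let $s_j$ be the end with the smaller ID. Initially all pairs are active. We run $O(\log n)$ stages of Algorithm 1.

**Algorithm 1 (one stage).** For each level $i=0,\dots,L-1$:

1. An active pair is *eligible* if $\mathrm{dist}_{\ell_i}(s_j,t_j)\le3q$.
2. Call Theorem 4.1 a total of $32L+1$ times with $b=A_i$ and $\rho=\rho_i$. In each call, the sources are the eligible $s_j$ that have not yet landed a token at this level. Then do the same for the eligible $t_j$. Each token carries its source's message and the IDs of the pair.
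3. For each eligible pair, draw a meeting point $w_j\sim\mu^i_{s_j}$ with public randomness. A token of this pair that landed at $a$ continues to $w_j$ along a path drawn from $\mathcal P^i_{a,w_j}$. Move the $s$-tokens and the $t$-tokens in two separate batches.
4. If $w_j$ holds both tokens of pair $j$, it swaps their messages. Send the tokens back by replaying steps 3 and 2 in reverse.

At the end of the stage, the pairs that have swapped messages become inactive.

### 5.3 Analysis: Proof of Theorem 5.1

**Progress.** Let $K\ge1$ pairs be active, and fix a $q$-shortcut $\{P_j\}$ for them. Assign pair $j$ the level of $P_j$ from Claim 5.3. The pair is eligible at this level.

Consider a call at level $i$ in which $m$ pairs of level $i$ still have to land their $s$-token. For each such pair and each $v\in P_j$, send
$$A_i(v)/A_i(P_j)\le A_i(v)/q$$
units from $s_j$ to $v$ along $P_j$. Every vertex lies on at most $q$ of these paths, so this is a feasible flow of value $m$.

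If $m\ge K/(4L)$, the call therefore lands at least $K/(32L)$ tokens. This can happen at most $32L$ times. So after step 2, fewer than $K/(4L)$ pairs of level $i$ lack an $s$-token, and likewise for $t$-tokens. Summing over the levels, more than half of the active pairs land both tokens at their own level.

**Congestion and Dilation.** Condition on the outcome of step 2. In total, $O(A_i(a)\log^2n)$ tokens have landed at each vertex $a$. If a token of pair $j$ landed at $a$, then $\mathrm{dist}_{\ell_i}(s_j,a)\le3q+6q$. By smoothness, $\mu^i_{s_j}\le e^{54}\mu^i_a$.

So each path is at most a constant factor more likely for this token in step 3 than it is for $P_a$. By Lemma 5.2, every vertex handles $O(q\log^3n)$ tokens in expectation, and w.h.p. all paths have $O(q\log n)$ edges. Within a batch, the paths are independent. By Lemma 2.1, all tokens reach their meeting points in $O(q\log^4n)$ rounds.

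Thus each stage halves the number of active pairs. A level costs $O(q\log^4n)$ rounds, and there are $O(\log n)$ levels and $O(\log n)$ stages. ∎

## 6 Pairwise Exchange on Unknown Topologies

**Theorem 6.1.** *Without knowledge of the topology, pairwise exchange takes $Q\cdot2^{O(\sqrt{\log n})}$ rounds w.h.p.*

### 6.1 The Algorithm

We keep a guess $q$ for $Q$, initially the depth of the BFS tree. We run epochs of Algorithm 2 until no pair is active, and we double $q$ after each failed epoch. The parameters are
$$\eta=\frac1{c\log n},\qquad\tau=\Big\lceil\frac{16\ln n}\eta\Big\rceil+1,\qquad\epsilon=\frac\eta{8\tau^2},$$
where $c$ is a large constant.

**Algorithm 2 (one epoch).** Let $K$ pairs be active, and let $X$ be their $2K$ terminals. Start with an empty simple graph $W$ on $X$. Repeat the following $\tau$ times.

1. Decompose $W$ by Theorem 2.3. Call the resulting components, including singletons, *clusters*.
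2. In each cluster $C$, number the vertices $1,\dots,|C|$. Each pair $j$ has a public random number $u_j\in[0,1)$. Each of its terminals sends its message, its own number, and the IDs of the pair to vertex $1+\lfloor u_j|C|\rfloor$ of its own cluster $C$. A vertex that receives both messages of a pair returns them swapped.
3. If at least $K/2$ pairs have swapped messages, make them inactive and end the epoch *successfully*.
4. Otherwise, color the clusters red or blue at random. Call Theorem 4.1 with the red terminals as sources, $\rho\equiv1$, and $b$ equal to 1 on blue terminals and 0 elsewhere. Each blue terminal accepts one of the tokens that landed on it, which gives a red–blue matching. Try $O(\log n)$ colorings, and add the largest matching to $W$.

If no iteration succeeds, the epoch *fails*.

**Running Time.** The graph $W$ is a union of at most $\tau$ matchings. By item 3 of Theorem 4.1, one CONGEST round on $W$ costs $O(\tau q\log n)$ rounds on $G$.

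Step 1 takes $\tilde O(1)$ rounds on $W$. So does the numbering, because clusters have diameter $\tilde O(1)$. In step 2, every vertex receives $O(\log n)$ messages w.h.p.

A cluster with at most $2^{\sqrt{\log n}}$ vertices simply floods all its messages. In a larger cluster we have $\log n\le\log^2|C|$, so Theorem 2.4 applies. Repeating it $O(\log n)$ times gives high probability in terms of $n$. Hence an epoch takes $q\cdot2^{O(\sqrt{\log n})}$ rounds, and every pair contained in a cluster swaps its messages.

### 6.2 Analysis: Proof of Theorem 6.1

There are $O(\log n)$ successful epochs, since each halves $K$. So the theorem follows from the next lemma, which keeps $q\le2Q$. Its proof uses the entropy potential from the cut-matching game of [KKOV07].

**Lemma 6.2.** *If $q\ge Q$, the epoch succeeds w.h.p.*

*Proof.* Suppose all $\tau$ iterations reach step 4.

**The Matchings Are Large.** In each iteration, more than $K/2$ pairs are split between clusters. So a random coloring gives at least $K/4$ pairs two different colors in expectation, and at least $K/8$ with probability at least $1/7$.

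The paths of a $Q$-shortcut for these pairs, directed from red to blue, form a feasible flow. Thus at least $K/64$ tokens land, with $O(\log n)$ on each blue terminal. W.h.p., every added matching has at least $\eta K$ edges, and all of them join different clusters.

**The Potential.** Give each $v\in X$ a distribution $p_v$ on $X$, initially the point mass at $v$. When a matching is added, replace $p_u$ and $p_v$ by their average for each of its edges $uv$. The total entropy $\sum_vH(p_v)$ lies in $[0,2K\ln n]$. By concavity, no averaging decreases it. We show that every iteration increases it by at least $\eta K/8$, which contradicts the choice of $\tau$.

Fix an iteration and its clusters. Let the *leak* of $v$ be the mass of $p_v$ outside the cluster of $v$. Replay the earlier matchings with these clusters fixed. The total leak starts at 0. An edge inside a cluster preserves it, and an edge between clusters raises it by at most 1.

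At most $\epsilon\tau K$ edges of $W$ join different clusters, and each occurs in at most $\tau$ matchings. So the total leak is at most $\epsilon\tau^2K=\eta K/8$. Hence at most $\eta K/2$ terminals have leak above $1/4$.

At least $\eta K/2$ edges $uv$ of the new matching therefore have leak at most $1/4$ at both ends. For these, $p_u$ and $p_v$ have total variation distance at least $1/2$. With $\bar p=(p_u+p_v)/2$, Pinsker's inequality gives
$$2H(\bar p)-H(p_u)-H(p_v)=\mathrm{KL}(p_u\|\bar p)+\mathrm{KL}(p_v\|\bar p)\ge\tfrac14 .$$
The total increase is at least $\eta K/8$, as required. ∎

## 7 From Pairwise Exchange to Graph Problems

We finish with the reduction to pairwise exchange. It is a broadcast implementation of tree contraction [MR85]. For CONGEST, [HWZ21] likewise reduces parts to pairs.

We also recall the *Minor-Aggregation model* [ZGY+22, GZ22], in which both nodes and edges are processors. A round has three steps, and all values have $\tilde O(1)$ bits.

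1. Each edge decides whether it is contracted.
2. The nodes of each resulting supernode learn an aggregate of values that they supply.
3. Each edge learns the aggregates at its two ends and supplies a value to each end. The nodes of each supernode learn an aggregate of the values supplied to it.

**Theorem 7.1.** *Suppose pairwise exchange takes $Y\ge D$ rounds w.h.p. Then part-wise aggregation, connected components, MST, and the simulation of one Minor-Aggregation round each take $\tilde O(Y)$ rounds w.h.p.*

*Proof.* **Virtual Forests.** We first aggregate over the trees of a given forest $\mathcal F\subseteq G$. We maintain a virtual forest on a set of *live* vertices, initially $\mathcal F$ itself. Each virtual edge represents a path of $\mathcal F$ whose inner vertices are not live and lie on no other such path. The first and last inner vertices, if there are any, are its *ports*. The two ends and the ports know all of their IDs.

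One broadcast round on the virtual forest costs one exchange and $O(1)$ further rounds. The live vertices broadcast. The two ports of each edge, if distinct, exchange what they heard from their ends. Then the ports broadcast. The port pairs are connectable because the interiors of the paths are disjoint.

**Contraction.** In each phase, every live vertex of virtual degree 1 or 2 flips a coin. It is *selected* if it gets heads and none of its virtual neighbors does.

A selected vertex $v$ passes its current value to one neighbor, which combines it with its own, and $v$ ceases to be live. If $v$ had two neighbors, its two virtual edges merge, and $v$ announces the ends and ports of the merged edge. The new ports are old ports or $v$ itself, so they hear this announcement.

In every nontrivial tree, at least half of the vertices have degree at most 2. Each of them is selected with probability at least $1/8$, and each selection removes one edge. After $O(\log n)$ phases, w.h.p. each tree has a single live vertex, which holds the aggregate. Running the phases in reverse distributes it.

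**The Problems.** Borůvka's algorithm now computes a minimum spanning forest of any subgraph. In each of $O(\log n)$ phases, the fragments aggregate a label, and all nodes broadcast their labels. The fragments then aggregate their lightest outgoing edges, with ties broken by IDs, and announce them. This gives MST, whose weight is summed over the BFS tree. Aggregating over a spanning forest of $H$ gives part-wise aggregation and connected components.

For a Minor-Aggregation round, both ends of an edge simulate its processor, using public randomness for its coins. Step 2 is a part-wise aggregation. For step 3, each node broadcasts the aggregate of its supernode, so both ends of an edge can compute the edge's two values. Each node combines the values addressed to its side, and a second part-wise aggregation completes the round. ∎

Exact minimum cut takes $\tilde O(1)$ Minor-Aggregation rounds [GZ22]. A $(1+\epsilon)$-approximate shortest-path tree takes $\epsilon^{-2}n^{o(1)}$ such rounds [ZGY+22], and the distances in it are ancestor sums, which take $\tilde O(1)$ more [GZ22]. Theorems 3.1, 5.1, 6.1, and 7.1 now give the following.

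**Corollary 7.2.** *On every network $G$ in the broadcast CONGEST model:*

1. *If the topology is known, MST, connected components, and part-wise aggregation have randomized round complexity $\tilde\Theta(Q(G))$.*
2. *Without knowledge of the topology, each is solved w.h.p. by a single algorithm in $Q(G)\cdot2^{O(\sqrt{\log n})}$ rounds. This is within a factor $2^{O(\sqrt{\log n})}$ of the best algorithm designed for $G$.*
3. *Exact minimum cut satisfies the same two upper bounds.*
4. *Without knowledge of the topology, $(1+\epsilon)$-approximate SSSP takes $Q(G)\cdot\epsilon^{-2}n^{o(1)}$ rounds w.h.p. For constant $\epsilon$, this is optimal on $G$ up to an $n^{o(1)}$ factor.*

## A Single-Commodity Token Routing (Continued)

Here we prove Lemma 4.2. Like [EGP26], we use a version of Sherman's regularizer [She17] that needs no global normalization. We take implicit steps and analyze them by the be-the-leader argument [KV05]. Only the dual variables are transmitted, and they belong to vertices. This is why local broadcast suffices.

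### A.1 The Saddle-Point Problem

Write
$$F(x)=\max_{y\in[0,1]^{2n}}\mathcal L(x,y),\qquad\mathcal L(x,y)=\langle c,x\rangle+\langle y,Mx-z\rangle .$$
Here $c_a=\rho(a)/(6q)$. Each vertex $v$ owns two coordinates of $Mx-z$, namely $\mathbf 1_S(v)+\mathrm{in}(v)-\mathrm{out}(v)-b(v)$ and $\mathrm{out}(v)-q$. Every row of $M$ is nonzero. Every column has three entries $\pm1$, all in rows owned by the ends of its arc. We write $|M|$ for the entrywise absolute value and $y^2$ for the entrywise square.

On $\Omega=[0,q]^{\mathrm{arcs}}\times[0,1]^{2n}$, define
$$r(x,y)=24\sum_a\big(x_a\ln(n^2x_a)-x_a\big)+\tfrac12\langle|M|x,y^2\rangle,\qquad\Gamma(x,y)=(c+M^\top y,\ z-Mx).$$
For $\theta=(\theta^x,\theta^y)$, let $\Psi(\theta)=\min_{w\in\Omega}\{r(w)+\langle\theta,w\rangle\}$. A minimizer is optimal in $x$ and in $y$ separately. So it satisfies $x=X_\theta(y)$ and $y=Y_\theta(x)$, where
$$X_\theta(y)_a=\min\Big\{q,\ n^{-2}\exp\Big(-\frac{\theta^x_a+\frac12(|M|^\top y^2)_a}{24}\Big)\Big\},\qquad Y_\theta(x)_i=\mathrm{clip}\Big(\frac{-\theta^y_i}{(|M|x)_i}\Big),$$
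and $\mathrm{clip}$ is the projection onto $[0,1]$.

We also use two *implicit* maps. The map $X^+_\theta(y)$ is $X_\theta(y)$ with $\theta^x$ replaced by $\theta^x+c+M^\top y$. The map $Y^+_\theta(x)$ is $Y_\theta(x)$ with $\theta^y$ replaced by $\theta^y+z-Mx$.

**Claim A.1.** *In the maximum norm, $\ln X_\theta$ and $\ln X^+_\theta$ are $\frac14$-Lipschitz in $y$. Also, $Y_\theta$ and $Y^+_\theta$ are $2$-Lipschitz in $\ln x$. Hence $Y_\theta\circ X_\theta$ and $Y^+_\theta\circ X^+_\theta$ are $\frac12$-contractions.*

*Proof.* Changing $y$ by at most $\delta$ changes each of $(M^\top y)_a$ and $\frac12(|M|^\top y^2)_a$ by at most $3\delta$. So the exponent changes by at most $\delta/4$.

Next, move $\ln x$ in a direction $\xi$. Both $(Mx)_i$ and $(|M|x)_i$ change at rate at most $\|\xi\|_\infty(|M|x)_i$. So the ratio $\sigma$ inside $\mathrm{clip}$ changes at rate at most $(1+|\sigma|)\|\xi\|_\infty$. This is at most $2\|\xi\|_\infty$ when $\sigma\in[0,1]$, and otherwise the clipped value is locally constant. ∎

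### A.2 The Solver: Proof of Lemma 4.2

Let $N=\lceil c'q\log n\rceil$ for a large constant $c'$. Let $\delta=1/\mathrm{poly}(n)$ be sufficiently small, and let $\theta_0=0$. For $t=1,\dots,N$:

1. Starting from $y=0$, apply $Y^+_{\theta_{t-1}}\circ X^+_{\theta_{t-1}}$ a total of $\lceil\log_2(1/\delta)\rceil$ times, rounding down to multiples of $\delta$ after each application. Call the result $y_t$.
2. Set $x_t=X^+_{\theta_{t-1}}(y_t)$, $w_t=(x_t,y_t)$, and $\theta_t=\theta_{t-1}+\Gamma(w_t)$.

The output is $\bar x=\frac1N\sum_tx_t$.

**Implementation.** Each node stores $\theta^y$ on its two rows and $\theta^x$ on all its incident arcs. In one application, every node broadcasts its two coordinates of $y$, which have $O(\log n)$ bits. Both ends of an arc then compute the same value of $X^+$ on it, and each node evaluates $Y^+$ on its own rows. One more broadcast suffices for step 2. The total is $O(N\log n)=O(q\log^2n)$ rounds.

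**Accuracy of a Step.** By Claim A.1, $y_t$ is within $3\delta$ of the fixed point of the map in step 1. So that map moves $y_t$ by at most $5\delta$.

By the definition of $\theta_t$, we have $X_{\theta_t}(y_t)=x_t$ and $Y_{\theta_t}(x_t)=Y^+_{\theta_{t-1}}(x_t)$. Thus $Y_{\theta_t}\circ X_{\theta_t}$ also moves $y_t$ by at most $5\delta$.

Let $\hat w_t=(\hat x_t,\hat y_t)$ attain $\Psi(\theta_t)$. Then $\hat y_t$ is the fixed point of this contraction. So $\|y_t-\hat y_t\|_\infty\le10\delta$ and $\|x_t-\hat x_t\|_\infty=O(q\delta)$. Since $\Gamma$ is polynomially bounded on $\Omega$, our choice of $\delta$ gives
$$\Psi(\theta_t)\ge\Psi(\theta_{t-1})+\langle\Gamma(w_t),\hat w_t\rangle\ge\Psi(\theta_{t-1})+\langle\Gamma(w_t),w_t\rangle-\tfrac1{16}.$$

**Convergence.** Let $w=(x^*,y)\in\Omega$. Sum the last inequality over $t$ and use $\Psi(\theta_N)\le r(w)+\langle\theta_N,w\rangle$ to obtain
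$$\sum_t\langle\Gamma(w_t),w_t-w\rangle\le r(w)-\Psi(0)+N/16 .$$
The $t$-th term on the left equals $\mathcal L(x_t,y)-\mathcal L(x^*,y_t)$, which is at least $\mathcal L(x_t,y)-F(x^*)$. Moreover, $r(w)\le O(\log n)\cdot\|x^*\|_1$. There are at most $n^2$ arcs, so $\Psi(0)\ge-24$. Dividing by $N$ and maximizing over $y$ gives
$$F(\bar x)\le F(x^*)+\frac{O(\log n)\,\|x^*\|_1+24}{N}+\frac1{16}.$$
For large $c'$, this is the bound claimed in Lemma 4.2. ∎
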